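\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Riemann--Hilbert problems for a nonlocal reverse-spacetime
Sasa--Satsuma hierarchy and the classification of its soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all rapidly decaying reflectionless solutions of the nonlocal
reverse-spacetime Sasa--Satsuma hierarchy of Ahmed, Adjiri and Manukure,
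including its fifth-order equation. With their sign of the nonlinearity, the
only such solution is zero. With the opposite sign, one explicit formula puts
the $N$-soliton solutions in one-to-one correspondence with a list of free
parameters, for every $N$ and all multiplicities of the eigenvalues. Every
spectrum allowed by reality occurs, and the solutions with that spectrum form a
manifold of dimension $\lfloor 3N/2\rfloor$. The same argument gives all
$N$-soliton solutions of Yang's nonlocal nonlinear Schr\"odinger equation. We
write out the one- and two-soliton solutions and show that a single pulse can
split into two.
\end{abstract}

\section{Introduction}

Nonlocal integrable equations couple the value of a field at one point to its
value at a reflected point. Since the work of Ablowitz and Musslimani \cite{AM},
such versions have been found for many soliton equations, among them the
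nonlinear Schr\"odinger (NLS), modified Korteweg--de Vries (mKdV) and
Sasa--Satsuma \cite{SS} equations. They arise as reductions of local systems
whose solitons are known. The task is to decide which of those solitons satisfy
the nonlocal constraint.

In this paper we carry out that task for the hierarchy containing the
fifth-order equation
\begin{align}\label{eq:main}
u_t={}&u_{xxxxx}+10\eps\rho\,u_{xxx}+15\eps\rho_x u_{xx}
+(15\eps\rho_{xx}-10\eps\eta+40\rho^2)u_x\nonumber\\
&+(5\eps\rho_{xxx}-5\eps\eta_x+40\rho\rho_x)u,
\end{align}
where $\eps=\pm1$ and
\[
\rho=|u(x,t)|^2+|u(-x,-t)|^2,\qquad \eta=|u_x(x,t)|^2+|u_x(-x,-t)|^2 .
\]
Ahmed, Adjiri and Manukure \cite{AAM} introduced \eqref{eq:main} with $\eps=-1$.
They formulated a Riemann--Hilbert problem, proposed an $N$-soliton formula for
simple eigenvalues, and wrote out examples with $N=1,2$. Related nonlocal mKdV
hierarchies were treated by Ma \cite{Ma}.

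The difficulty of this kind of constraint was identified by Yang \cite{Yang} for
the equation
\begin{equation}\label{eq:yang}
\ii u_t+u_{xx}+2\big(|u(x,t)|^2+|u(-x,t)|^2\big)u=0 .
\end{equation}
The conditions on the kernel vectors of the Riemann--Hilbert problem are
nonlinear and depend on the number and position of all the eigenvalues. Yang
solved them for $N\le2$ and left $N\ge3$ open. Families with eigenvalues in
mirror pairs were later constructed for \eqref{eq:yang} \cite{RHKM,Wu} and, with
higher-order poles, for a reverse-space Sasa--Satsuma equation \cite{WWLH}.
Mirror pairs also appear in the half-line problem \cite{CZ}. To our knowledge, no
description of all $N$-solitons has been given for \eqref{eq:main} or
\eqref{eq:yang}.

We give such a description. For $\eps=-1$ there are no decaying solitons, so the
sign in \cite{AAM} has to be changed (Proposition~\ref{prop:nogo}). For $\eps=1$,
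Theorem~\ref{thm:main} lists every $N$-soliton solution of every flow exactly
once, with no equation left to solve for the parameters.
Theorem~\ref{thm:dim} counts the solutions with a prescribed spectrum, and
Theorem~\ref{thm:yang} does both things for \eqref{eq:yang}.

Two of our tools are known. One is the description of solitons by triples of
matrices \cite{GKS,ADM}. The other is Ober's balanced canonical form from linear
systems theory \cite{Ober}. We prove the versions we need. The new step is that
in this canonical form the reflection of $x$ simply reverses a list of
parameters, so the nonlocal constraint can be solved by inspection.

The paper is organized as follows. Section~2 sets up the hierarchy. Section~3
formulates the Riemann--Hilbert problems and settles the case $\eps=-1$.
Section~4 contains the classification. Section~5 describes the one- and
two-soliton solutions, and Section~6 concludes.

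\section{AKNS hierarchy}

Let $q(x,t)$ be a row vector in $\C^n$ and consider
\begin{equation}\label{eq:U}
\psi_x=U\psi,\qquad U=k\Lambda+P,\qquad
\Lambda=\begin{pmatrix}1&0\\0&0_n\end{pmatrix},\qquad
P=\begin{pmatrix}0&q\\-\eps q^\dagger&0_n\end{pmatrix}.
\end{equation}
We look for a formal series
\[
W=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\sum_{j\ge0}k^{-j}
\begin{pmatrix}a^{[j]}&b^{[j]}\\c^{[j]}&d^{[j]}\end{pmatrix}
=\Lambda+O(k^{-1}),\qquad W_x=[U,W],\qquad W^2=W .
\]
One exists: take $W=F\Lambda F^{-1}$, where $F=I+O(k^{-1})$ is a formal solution
of $F_x=k[\Lambda,F]+PF$. It is unique, because the two equations give
\begin{align*}
b^{[j+1]}&=b^{[j]}_x+a^{[j]}q-qd^{[j]},&
c^{[j+1]}&=-c^{[j]}_x-\eps q^\dagger a^{[j]}+\eps d^{[j]}q^\dagger &&(j\ge0),\\
a^{[j]}&=-\sum_{l=1}^{j-1}\big(a^{[l]}a^{[j-l]}+b^{[l]}c^{[j-l]}\big),&
d^{[j]}&=\sum_{l=1}^{j-1}\big(c^{[l]}b^{[j-l]}+d^{[l]}d^{[j-l]}\big)&&(j\ge1).
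\end{align*}
Uniqueness has three consequences. First, $c^{[j]}=\eps(-1)^jb^{[j]\dagger}$.
Second, replacing $q$ by $qR$, with $R$ a constant unitary matrix, replaces
$b^{[j]}$ by $b^{[j]}R$. Third, replacing $q(x)$ by $q(-x)$ replaces $b^{[j]}(x)$
by $(-1)^{j-1}b^{[j]}(-x)$.

Let $f(k)=k^m$ with $m\ge3$ odd, or $f(k)=\ii k^2$, and let $V=(fW)_+$ be the
polynomial part of $fW$. The compatibility condition of \eqref{eq:U} and
$\psi_t=V\psi$ is
\begin{equation}\label{eq:flow}
q_t=b^{[m+1]}\qquad\text{or}\qquad
q_t=\ii b^{[3]}=\ii\big(q_{xx}+2\eps|q|^2q\big),
\end{equation}
respectively. Throughout, a \emph{solution} is a smooth function of $t\in\R$ with
values in the Schwartz space in $x$.

\subsection{Nonlocal reverse-spacetime Sasa--Satsuma equation}

Take $n=4$ and $f=k^m$. Identify $\R^4$ with $\C^2$ through real and imaginary
parts, and put
\begin{equation}\label{eq:q}
q(x,t)=\sqrt2\,\big(u(x,t),\,u(-x,-t)\big)\in\R^4 .
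\end{equation}
The functions of this form are exactly those satisfying
\begin{equation}\label{eq:constraint}
\bar q=q,\qquad q(-x,-t)=q(x,t)\sigma,\qquad
\sigma=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}.
\end{equation}
The flow $q_t=b^{[m+1]}$ is invariant under $q\mapsto q(-x,-t)\sigma$. Under
\eqref{eq:constraint}, its last two components therefore follow from the first
two, which form a nonlocal equation for $u$. This is the $m$th equation of the
hierarchy.

Here $|q|^2=2\rho$ and $|q_x|^2=2\eta$. The recursion gives $b^{[1]}=q$,
$b^{[2]}=q_x$, $a^{[1]}=a^{[3]}=a^{[5]}=0$, and
\begin{align*}
a^{[2]}&=2\eps\rho,\qquad a^{[4]}=2\eps\rho_{xx}-6\eps\eta+12\rho^2,\\
b^{[3]}&=q_{xx}+4\eps\rho q,\qquad
b^{[4]}=q_{xxx}+6\eps\rho q_x+3\eps\rho_xq,\\
b^{[5]}&=q_{xxxx}+8\eps(\rho q_x)_x+(6\eps\rho_{xx}-8\eps\eta+24\rho^2)q,\\
qd^{[5]}&=-2\eps\rho q_{xxx}+\eps\rho_xq_{xx}
-(\eps\rho_{xx}-2\eps\eta+16\rho^2)q_x
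+(\eps\rho_{xxx}-3\eps\eta_x+8\rho\rho_x)q .
\end{align*}
Since $b^{[6]}=b^{[5]}_x-qd^{[5]}$, the case $m=5$ is \eqref{eq:main}. The case
$m=3$ is the nonlocal Sasa--Satsuma equation
$u_t=u_{xxx}+6\eps\rho u_x+3\eps\rho_xu$.

\begin{remark}
The $5\times5$ spectral problem of \cite{AAM} is \eqref{eq:U} with $\eps=-1$ and
$k=\ii\alpha\lambda$ in the notation of that paper, up to a constant unitary
change of basis and a scalar exponential factor.
\end{remark}

\section{Riemann--Hilbert problems}

For $k\in\ii\R$, let $\phi^\pm$ be the Jost solutions of
\begin{equation}\label{eq:phi}
\phi_x=k[\Lambda,\phi]+P\phi,\qquad \phi^\pm\to I\quad(x\to\pm\infty).
\end{equation}
They satisfy $\phi^\dagger E\phi=E$ with $E=\diag(1,\eps I_n)$. The scattering
matrix is defined by
\[
\phi^-=\phi^+e^{kx\Lambda}Se^{-kx\Lambda},\qquad
S=\begin{pmatrix}s_{11}&s_{12}\\s_{21}&S_{22}\end{pmatrix},
\]
and $|s_{11}|^2+\eps|s_{21}|^2=1$.

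Write $\phi_1^\pm$ for the first column and $\phi^\pm_2$ for the last $n$
columns. We use the following standard consequences of the Volterra equations
\cite[Ch.~4]{APT}. The matrix $G^+=(\phi_1^-,\phi_2^+)$ is analytic in $\re k>0$,
is continuous up to $\ii\R$, and tends to $I$ as $k\to\infty$. For $\re k\ge0$,
the columns $\phi_1^-$ and $\phi_2^+$ keep their limits at $-\infty$ and
$+\infty$ respectively, and $\det G^+=s_{11}=\lim_{x\to+\infty}\phi^-_{11}$.

With $G^-(k)=EG^+(-\bar k)^\dagger E$ we obtain the Riemann--Hilbert problem
\begin{equation}\label{eq:RH}
G^-G^+=\begin{pmatrix}1&\eps s_{21}^\dagger e^{kx}\\
s_{21}e^{-kx}&I_n\end{pmatrix},\qquad k\in\ii\R .
\end{equation}

\begin{remark}\label{rem:swap}
Under \eqref{eq:constraint} one has
$\phi^+(x,t,k)=\Sigma\,\phi^-(-x,-t,-k)\,\Sigma$ with $\Sigma=\diag(1,-\sigma)$.
Thus the reflection \emph{exchanges} the two Jost solutions, whereas \cite{AAM}
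applies it to each of them separately. When $s_{21}=0$, the correct relation is
\[
\Sigma\,G^+(-x,-t,-k)\,\Sigma=G^+(x,t,k)\diag(s_{11}^{-1},S_{22}).
\]
The block $S_{22}$ depends on all the discrete data, so this relation couples
all the kernel vectors.
\end{remark}

\subsection{Time evolution of the scattering data}

Let $q$ solve \eqref{eq:flow} and put $\psi=\phi^\pm e^{kx\Lambda}$. Then
$\psi_t-V\psi$ solves \eqref{eq:U}, and its behaviour at $\pm\infty$ shows that it
equals $-f\psi\Lambda$. Hence
\begin{equation}\label{eq:time}
\phi^\pm_t=V\phi^\pm-f\phi^\pm\Lambda,\qquad
s_{11}(t)=s_{11}(0),\qquad s_{21}(t)=e^{-f(k)t}s_{21}(0).
\end{equation}

We call $q$, or $u$, \emph{reflectionless} if $s_{21}\equiv0$. In that case
$|s_{11}|=1$ on $\ii\R$, so $s_{11}$ has finitely many zeros in $\re k>0$. These
zeros are the \emph{eigenvalues}. If there are $N\ge1$ of them, counted with
multiplicity, we speak of an \emph{$N$-soliton solution}. By \eqref{eq:RH},
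$(G^-)^{-1}$ continues $G^+$ to a rational function $G$ with
\begin{equation}\label{eq:inner}
G(\infty)=I,\qquad EG(-\bar k)^\dagger E\,G(k)=I,\qquad
G\text{ has no poles in }\re k\ge0 .
\end{equation}
If $s_{11}$ has no zeros, then $G$ is entire. Then $G=I$, and \eqref{eq:phi}
gives $q=0$.

\begin{proposition}\label{prop:nogo}
Let $u$ solve an equation of the hierarchy.
\begin{enumerate}
\item[(a)] If $u(x+\ell,t+\tau)=e^{\ii\vartheta}u(x,t)$ for some real
$\ell,\vartheta$ and $\tau\ne0$, then $u$ is reflectionless. This covers all
localized travelling waves and breathers.
\item[(b)] If $\eps=-1$, there are no eigenvalues, and the only reflectionless
solution is $u=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $q(x+\ell,t+\tau)=q(x,t)R$ with $R$ constant and orthogonal. By
\eqref{eq:time}, $R^{-1}s_{21}=e^{-k\ell-k^m\tau}s_{21}$. The exponential is an
eigenvalue of $R^{-1}$ only for a discrete set of $k$, so $s_{21}\equiv0$ by
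continuity.

(b) Write $\phi_1^-$ as a scalar $g_1$ above a vector $g_2$. Then
$g_{1,x}=qg_2$ and $g_{2,x}=-kg_2+q^\dagger g_1$, so
\[
\big(|g_1|^2-|g_2|^2\big)_x=2(\re k)\,|g_2|^2 .
\]
For $\re k\ge0$ this gives $|g_1|\ge1$, hence $|s_{11}|\ge1$.
\end{proof}

\begin{remark}
In the normalization of \eqref{eq:main}, the one-soliton of \cite{AAM} is
$\pm\frac{\ii}{2}\kappa\sech(\kappa x+\kappa^5t)$. By
Proposition~\ref{prop:nogo} it does not solve \eqref{eq:main} with $\eps=-1$. It
does solve it with $\eps=1$; see \eqref{eq:one}.
\end{remark}

From now on $\eps=1$.

\section{Soliton solutions}

\subsection{General case}

We first describe the solitons of the local system \eqref{eq:flow}. Two facts
from linear systems theory are needed \cite{Kailath}.
\begin{enumerate}
\item[(R1)] If the spectrum of $A$ lies in $\re k>0$, then
$AM+MA^\dagger=YY^\dagger$ has a unique solution $M$. It is positive definite if
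and only if no left eigenvector of $A$ annihilates $Y$. When $Y$ is a single
column, this means that $Y$ is cyclic for $A$.
\item[(R2)] A rational matrix equal to $I$ at infinity can be written
$I-C(k+A)^{-1}Y$. If $A$ has the least possible size, then the poles are the
eigenvalues of $-A$, no left eigenvector of $A$ annihilates $Y$, and
$C(k+A)^{-1}g\equiv0$ only for $g=0$. Two such minimal realizations differ by
$(A,Y,C)\mapsto(TAT^{-1},TY,CT^{-1})$.
\end{enumerate}

A triple $(A,v,B)\in\C^{N\times N}\times\C^N\times\C^{N\times n}$ is
\emph{admissible} if the spectrum of $A$ lies in $\re k>0$ and the solutions of
\begin{equation}\label{eq:lyap}
AX+XA^\dagger=vv^\dagger,\qquad AQ+QA^\dagger=BB^\dagger
\end{equation}
are positive definite. It is \emph{similar} to $(TAT^{-1},Tv,TB)$ for invertible
$T$. We attach to it the function
\begin{equation}\label{eq:pot}
q=v^\dagger e^{\Theta^\dagger}M^{-1}B,\qquad
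M=e^{\Theta}Xe^{\Theta^\dagger}+Q,\qquad \Theta=xA-tf(-A).
\end{equation}
The next statement is a version of the triple method of \cite{GKS,ADM}.

\begin{proposition}\label{prop:triple}
Formula \eqref{eq:pot} is a bijection from the similarity classes of admissible
triples of size $N$ onto the $N$-soliton solutions of \eqref{eq:flow}. Moreover
$s_{11}=\det(k-A^\dagger)/\det(k+A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Lax pair.} In this step we assume only that the spectrum of
$A$ lies in $\re k>0$ and that no left eigenvector of $A$ annihilates $(v,B)$. Put
$Y=(e^\Theta v,B)$. Then $AM+MA^\dagger=YY^\dagger$, and $M>0$ by (R1). Define
\begin{equation}\label{eq:G}
G=I-Y^\dagger M^{-1}(k+A)^{-1}Y .
\end{equation}
Substituting $YY^\dagger=(k+A)M-M(k-A^\dagger)$ gives
\begin{align}
G(k)^{-1}&=G(-\bar k)^\dagger=I+Y^\dagger(k-A^\dagger)^{-1}M^{-1}Y,\label{eq:i1}\\
(k+A)^{-1}YG^{-1}&=M(k-A^\dagger)^{-1}M^{-1}Y,\label{eq:i2}\\
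GY^\dagger&=Y^\dagger M^{-1}(k+A)^{-1}M(k-A^\dagger),\label{eq:i3}\\
\det G&=\det(k-A^\dagger)/\det(k+A).\label{eq:i4}
\end{align}
Since $Y_t=-f(-A)Y\Lambda$,
\[
G_t+fG\Lambda=f\Lambda-(Y^\dagger M^{-1})_t(k+A)^{-1}Y
-Y^\dagger M^{-1}\big(f(k)-f(-A)\big)(k+A)^{-1}Y\Lambda .
\]
The last term is a polynomial in $k$. By \eqref{eq:i1} and \eqref{eq:i2}, the
rational matrix $\mathcal V=(G_t+fG\Lambda)G^{-1}$ has no poles in $\re k\le0$.
By \eqref{eq:i1} and $\overline{f(-\bar k)}=-f(k)$, we have
$\mathcal V(-\bar k)^\dagger=-\mathcal V(k)$. So $\mathcal V$ is a polynomial,
namely $(fG\Lambda G^{-1})_+$.

The same argument with $(x,k)$ in place of $(t,f)$ gives
\[
(G_x+kG\Lambda)G^{-1}=k\Lambda+[\Lambda,Y^\dagger M^{-1}Y]=U,
\]
with $q$ as in \eqref{eq:pot}. Hence $G\Lambda G^{-1}$ satisfies the equations
that determine $W$, and $\mathcal V=V$. Thus $Ge^{(kx+ft)\Lambda}$ solves both Lax
equations, and $q$ satisfies \eqref{eq:flow}.

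\emph{Step 2: admissible triples give solitons.} As $x\to-\infty$, $e^\Theta\to0$
exponentially and $M\to Q$. As $x\to+\infty$, $e^{-\Theta}\to0$ exponentially and
$e^{-\Theta}Me^{-\Theta^\dagger}\to X$. So $q$ and its derivatives decay
exponentially, and $G$ has limits of the form $\diag(1,*)$ at $-\infty$ and
$\diag(*,I_n)$ at $+\infty$. It follows that $G=G^+$ and that $S$ is block
diagonal. Now \eqref{eq:i4} gives $s_{11}$.

\emph{Step 3: surjectivity.} Let $q$ be an $N$-soliton solution, with $G$ as in
\eqref{eq:inner}. Take a minimal realization $G(0,0,k)=I-C(k+A)^{-1}Y_0$ and write
$Y_0=(v,B)$. The spectrum of $A$ lies in $\re k>0$, and the solution of
$AM_0+M_0A^\dagger=Y_0Y_0^\dagger$ is positive definite. The identity
$G(k)G(-\bar k)^\dagger=I$ becomes
\[
C(k+A)^{-1}(Y_0-M_0C^\dagger)=(Y_0^\dagger-CM_0)(k-A^\dagger)^{-1}C^\dagger .
\]
The two sides vanish at infinity and have their poles in opposite half-planes,
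so both are zero. By (R2), $C=Y_0^\dagger M_0^{-1}$. Hence the matrix $\hat G$
built from $(A,v,B)$ in Step 1 agrees with $G$ at $x=t=0$.

By \eqref{eq:time}, $F=G(x,t,k)e^{(kx+ft)\Lambda}G(0,0,k)^{-1}$ is the solution of
the Lax pair of $q$ that equals $I$ at the origin. The coefficients are
polynomial in $k$, so $F$ is entire in $k$ and invertible. The same holds for the
matrix $\hat F$ made from $\hat G$. Thus $G\hat G^{-1}=F\hat F^{-1}$ is entire and
tends to $I$. So $G=\hat G$, $q$ is given by \eqref{eq:pot}, and $A$ has size $N$
by \eqref{eq:i4}.

To see that the triple is admissible, let $A^\dagger g=\kappa g$ with $g\neq0$. At
$t=0$, \eqref{eq:i3} gives
\[
\phi_1^-(x,\kappa)\,e^{\kappa x}v^\dagger g+\phi_2^+(x,\kappa)B^\dagger g=0 .
\]
The quantities $v^\dagger g$ and $B^\dagger g$ are not both zero. If one were
zero, this identity would contradict the limit of $\phi^-_1$ at $-\infty$ or that
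of $\phi_2^+$ at $+\infty$. Hence $X,Q>0$ by (R1).

\emph{Step 4: injectivity.} Similar triples give the same $q$. Conversely, $q$
determines $G(0,0,k)$. The realization \eqref{eq:G} is minimal because $\det G$
has degree $N$. So the triple is unique up to similarity by (R2).
\end{proof}

Below, the \emph{reflection} of $q$ means $q(-x,-t)$ if $f=k^m$, and $q(-x,t)$ if
$f=\ii k^2$. Transformations of triples of the following kind appear in
\cite{ABDM}.

\begin{lemma}\label{lem:reflect}
The reflection of the solution \eqref{eq:pot} is given by the admissible triple
$(A^\dagger,X^{-1}v,Q^{-1}B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lyap}, the new triple has $X^{-1},Q^{-1}$ in place of $X,Q$. Its
exponent at the reflected point is $-\Theta(x,t)^\dagger$. So its solution at that
point is
\[
v^\dagger X^{-1}e^{-\Theta}
\big(e^{-\Theta^\dagger}X^{-1}e^{-\Theta}+Q^{-1}\big)^{-1}Q^{-1}B .
\]
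The inverse in the middle equals $e^\Theta Xe^{\Theta^\dagger}M^{-1}Q$, and the
product reduces to $q(x,t)$.
\end{proof}

\subsection{A normal form}

A \emph{datum} of size $N$ is a list $(y_i,z_i,K_i)$, $1\le i\le L$, where
\begin{itemize}
\item $y_1<\dots<y_L$ are real numbers;
\item each $z_i\in\C^n$ is a nonzero row vector;
\item each $K_i$ is a tridiagonal skew-Hermitian matrix of size $N_i\geq1$ with
positive subdiagonal entries, and $N_1+\dots+N_L=N$.
\end{itemize}
Split $\C^N=\bigoplus_i\C^{N_i}$, let $e_i$ be the first basis vector of the
$i$th block, and put $r_i=|z_i|$. The triple of the datum is
\begin{equation}\label{eq:normal}
A=\bigoplus_iK_i+\sum_{i,j}h_{ij}e_ie_j^T,\qquad
v=\sum_ir_ie_i,\qquad B=\sum_ie^{y_i}e_iz_i,
\end{equation}
where
\begin{equation}\label{eq:h}
h_{ii}=\frac{r_i^2}{2},\qquad
h_{ij}=\frac{z_iz_j^\dagger-e^{y_i-y_j}r_ir_j}{2\sinh(y_j-y_i)}\quad(i\ne j).
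\end{equation}
Up to scaling and conventions, this is Ober's form \cite{Ober} for the transfer
function $v^\dagger X^{-1}(k+A)^{-1}B$. When all $N_i=1$, $A$ also has the shape
of a spin Ruijsenaars--Schneider Lax matrix \cite{KZ}.

\begin{proposition}\label{prop:normal}
The triple \eqref{eq:normal} is admissible, with $X=I$ and
$Q=\bigoplus_ie^{2y_i}I_{N_i}$. Every admissible triple is similar to the triple
of exactly one datum.
\end{proposition}

\begin{proof}
From \eqref{eq:h},
\[
h_{ij}+\bar h_{ji}=r_ir_j,\qquad
e^{2y_j}h_{ij}+e^{2y_i}\bar h_{ji}=e^{y_i+y_j}z_iz_j^\dagger .
\]
So \eqref{eq:lyap} holds with the stated $X$ and $Q$. In particular
$A+A^\dagger\ge0$, and it remains to exclude imaginary eigenvalues.

Suppose $Ag=\ii\omega g$ with $\omega$ real. The first equation in
\eqref{eq:lyap} gives $v^\dagger g=0$ and then $A^\dagger g=-\ii\omega g$. The
second gives $B^\dagger g=0$ and then $AQg=\ii\omega Qg$. So $\ker(A-\ii\omega)$ is
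invariant under $Q$. If it is nonzero, it contains a vector $g\ne0$ lying in one
block, say the $i$th. The first entry of $g$ vanishes because $v^\dagger g=0$, and
therefore $K_ig=\ii\omega g$. Since $K_i$ is tridiagonal with nonzero
superdiagonal, $g=0$, a contradiction.

Now take any admissible triple. After a similarity, $X=I$ and
$Q=\bigoplus_ie^{2y_i}I_{N_i}$ with $y_1<\dots<y_L$. In blocks, \eqref{eq:lyap}
reads
\[
A_{ij}+A_{ji}^\dagger=v_iv_j^\dagger,\qquad
e^{2y_j}A_{ij}+e^{2y_i}A_{ji}^\dagger=B_iB_j^\dagger .
\]
For $i=j$, we find that $K_i=A_{ii}-\frac12v_iv_i^\dagger$ is skew-Hermitian and
that $B_iB_i^\dagger=e^{2y_i}v_iv_i^\dagger$. So the columns of $B_i$ are
multiples of $v_i$. For $i\ne j$,
\begin{equation}\label{eq:off}
A_{ij}=\frac{B_iB_j^\dagger-e^{2y_i}v_iv_j^\dagger}{e^{2y_j}-e^{2y_i}},
\end{equation}
whose columns are multiples of $v_i$ as well.

If $v_i$ were not cyclic for $K_i$, some eigenvector $g$ of $K_i$ would be
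orthogonal to $v_i$. Then $g^\dagger$ would be a left eigenvector of $A$
annihilating $v$, contrary to (R1). So the Gram--Schmidt process applied to
$v_i,K_iv_i,K_i^2v_i,\dots$ yields an orthonormal basis of the block. In this
basis $K_i$ is tridiagonal with positive subdiagonal, $v_i=r_ie_i$ with $r_i>0$,
and $B_i=e^{y_i}e_iz_i$ with $|z_i|=r_i$. Then \eqref{eq:off} is \eqref{eq:h}.

Finally, let $T$ be a similarity between the triples of two data. It is unitary,
since both have $X=I$. It conjugates one $Q$ into the other, so the $y_i$ and
$N_i$ agree and $T$ preserves each block. In each block it carries one
Gram--Schmidt basis to the other, and both are the standard basis. Hence $T=I$.
\end{proof}

So each $N$-soliton solution of \eqref{eq:flow} has exactly one datum. Write
$i'=L+1-i$.

\begin{lemma}\label{lem:action}
Let $q$ have the datum $(y_i,z_i,K_i)$.
\begin{enumerate}
\item[(a)] For $R$ unitary, $qR$ has the datum $(y_i,z_iR,K_i)$.
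\item[(b)] If $f=k^m$, then $\bar q$ has the datum $(y_i,\bar z_i,\bar K_i)$.
\item[(c)] The reflection of $q$ has the datum $(-y_{i'},z_{i'},\bar K_{i'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from \eqref{eq:pot} and \eqref{eq:normal}. For
(c), Lemma~\ref{lem:reflect} gives the triple
$(A^\dagger,v,\sum_ie^{-y_i}e_iz_i)$. By \eqref{eq:h}, $\bar h_{ji}$ is $h_{ij}$
with every $y_l$ replaced by $-y_l$. Apply the similarity
$\diag(1,-1,1,\dots)$ in each block. It fixes each $e_i$ and turns
$K_i^\dagger=-K_i$ into $\bar K_i$. Reversing the order of the blocks now gives
the triple of the stated datum.
\end{proof}

\subsection{The nonlocal \boldmath$N$-soliton solutions}

\begin{theorem}\label{thm:main}
Let $\eps=1$, let $m\ge3$ be odd, and let $N\ge1$. Choose, with $i'=L+1-i$,
\begin{enumerate}
\item[(i)] positive integers $L$ and $N_1,\dots,N_L$ with $N_{i'}=N_i$ and
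$\sum_iN_i=N$;
\item[(ii)] real numbers $y_1<\dots<y_L$ with $y_{i'}=-y_i$;
\item[(iii)] complex numbers $\zeta_1,\dots,\zeta_L$ with
$r_i:=(|\zeta_i|^2+|\zeta_{i'}|^2)^{1/2}>0$;
\item[(iv)] real skew-symmetric tridiagonal matrices $K_i=K_{i'}$ of size $N_i$
with positive subdiagonal entries.
\end{enumerate}
Define the real matrix $A$ and the vector $v$ by \eqref{eq:normal} and
\eqref{eq:h}, with
$z_iz_j^\dagger=\re(\zeta_i\bar\zeta_j+\zeta_{i'}\bar\zeta_{j'})$. Put
\[
Q=\bigoplus_ie^{2y_i}I_{N_i},\qquad w=\sum_ie^{y_i}\zeta_ie_i,\qquad
\Theta=xA+tA^m .
\]
Then
\begin{equation}\label{eq:N}
u(x,t)=\frac1{\sqrt2}\,v^Te^{\Theta^T}\big(e^{\Theta}e^{\Theta^T}+Q\big)^{-1}w
\end{equation}
is an $N$-soliton solution of the $m$th nonlocal equation, whose eigenvalues are
those of $A$. It is real-analytic on $\R^2$ and decays exponentially in $x$.
Every $N$-soliton solution, whatever the multiplicities of its eigenvalues,
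arises from exactly one choice of (i)--(iv).
\end{theorem}

\begin{proof}
The $N$-soliton solutions of the nonlocal equation correspond, through
\eqref{eq:q}, to the $N$-soliton solutions of \eqref{eq:flow} that satisfy
\eqref{eq:constraint}. By Propositions~\ref{prop:triple} and~\ref{prop:normal},
two soliton solutions are equal exactly when their data are equal. By
Lemma~\ref{lem:action}, \eqref{eq:constraint} therefore holds if and only if all
$z_i$ and $K_i$ are real and
\[
y_{i'}=-y_i,\qquad K_{i'}=K_i,\qquad z_{i'}=z_i\sigma .
\]
The last condition says that $z_i=(\zeta_i,\zeta_{i'})\in\C^2=\R^4$ for unique
complex numbers $\zeta_i$. The first two components of \eqref{eq:pot} give
\eqref{eq:N}, and the matrix inverted there is positive definite for all $x$ and
$t$.
\end{proof}

When all $N_i=1$, the matrices $K_i$ vanish and \eqref{eq:N} has
$2N+\lfloor N/2\rfloor$ independent real parameters. By
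Proposition~\ref{prop:nogo}(a), the list contains every nonzero localized
travelling wave and breather.

\begin{corollary}
The solution \eqref{eq:N} satisfies $\int|u|^2\,dx=\frac12\tr A$ and
$\rho\le\frac12(\tr A)^2$. For $L=1$ the bound is attained at the origin.
\end{corollary}

\begin{proof}
The lower right block of the $k^{-1}$ term of \eqref{eq:phi}, applied to
\eqref{eq:G}, is $q^\dagger q=-(B^\dagger M^{-1}B)_x$. Hence
$\int q^\dagger q\,dx=B^\dagger Q^{-1}B=\sum_iz_i^\dagger z_i$. This gives
$2\int|u|^2dx=\sum_i|\zeta_i|^2=\tr A$.

For any datum, $q(0,0)=\sum_ir_iz_i/(2\cosh y_i)$, so
$|q(0,0)|\le\frac12\sum_ir_i^2=\re\tr A$. Equality holds if $L=1$ and $y_1=0$.
Every translate of $q$ in $x$ and $t$ is a soliton solution of \eqref{eq:flow}
with the same eigenvalues, so the bound holds at every point.
\end{proof}

Since $A$ is real, the eigenvalues are symmetric under complex conjugation. This
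is the only restriction on them.

\begin{theorem}\label{thm:dim}
Let $p$ be a real monic polynomial of degree $N$ with all zeros in $\re k>0$. The
$N$-soliton solutions of the $m$th nonlocal equation whose eigenvalues are the
zeros of $p$, with multiplicity, form a nonempty real-analytic manifold. Each of
its components has dimension $\lfloor 3N/2\rfloor$.
\end{theorem}

\begin{proof}
Take a real matrix $A$ with characteristic polynomial $p$ and a real cyclic
vector $v$. Let $z_0=(1,0,1,0)/\sqrt2$. The triple $(A,v,vz_0)$ is admissible with
$X=Q$, so its datum is real and has $L=1$. Passing to the normal form, we may
assume
\[
X=I,\qquad Dv=v,\qquad DAD=A^T,\qquad D=\diag(1,-1,1,\dots).
\]
Every real admissible triple with characteristic polynomial $p$ is similar to
$(A,v,B)$ for a unique real $B$, because its second entry is cyclic. So the real
soliton solutions of \eqref{eq:flow} with these eigenvalues are parametrized by
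the open set $\{B\in\R^{N\times4}:Q(B)>0\}$. Here
$Q(B)=\mathcal L^{-1}(BB^T)$ and $\mathcal LZ=AZ+ZA^T$.

By Lemma~\ref{lem:reflect}, the map $q\mapsto q(-x,-t)\sigma$ acts on this set as
the analytic involution
\[
\iota(B)=DQ(B)^{-1}B\sigma,\qquad Q(\iota(B))=DQ(B)^{-1}D .
\]
We want its fixed set, which contains $vz_0$. Near a fixed point $B_0$, the map
$B\mapsto B-B_0+d\iota(\iota(B)-B_0)$ is a chart in which $\iota$ is linear. So the
fixed set is a submanifold of local dimension $\frac12(4N+\tr d\iota)$.

At a fixed point $B$ we have $DQD=Q^{-1}$. Put $H=QD=DQ^{-1}$. Then $H^2=I$,
$B\sigma=HB$ and $H=Q^{1/2}DQ^{-1/2}$, so $\tr H=\tr D$. Differentiating,
\[
d\iota(\dot B)=H\dot B\sigma-HZDB,\qquad
Z=\mathcal L^{-1}\big(\dot BB^T+B\dot B^T\big).
\]
The first term has trace $\tr H\tr\sigma=0$. The second is the composition
$\dot B\mapsto Z\mapsto-HZDB$. Its trace equals that of the composition in the
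other order, which acts on symmetric matrices by
\[
Z\longmapsto-\mathcal L^{-1}\big(HZD\,BB^T+BB^TDZH^T\big)
=-HZH^T-\mathcal L^{-1}\big(H(\mathcal LZ)H^T\big).
\]
Here we used $BB^T=AQ+QA^T$ and $DA=A^TD$. Each of the two maps on the right has
trace $-\frac12\big((\tr H)^2+\tr H^2\big)$. Hence $\tr d\iota=-N-(\tr D)^2$.
Since $\tr D$ is $0$ for even $N$ and $1$ for odd $N$, the dimension is
$\lfloor3N/2\rfloor$.
\end{proof}

\begin{theorem}\label{thm:yang}
The $N$-soliton solutions of Yang's equation \eqref{eq:yang} are in one-to-one
correspondence with the data of size $N$ with $n=2$ that satisfy
\[
y_{i'}=-y_i,\qquad z_i=(\zeta_i,\zeta_{i'}),\qquad K_{i'}=\bar K_i .
\]
With $Q$ and $w$ as in Theorem~\ref{thm:main}, the solution is
\[
u=v^\dagger e^{\Theta^\dagger}\big(e^\Theta e^{\Theta^\dagger}+Q\big)^{-1}w,
\qquad \Theta=xA-\ii tA^2 .
\]
Its eigenvalues are symmetric under conjugation. For each $p$ as in
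Theorem~\ref{thm:dim}, the solutions whose eigenvalues are the zeros of $p$ form
a nonempty real-analytic manifold of dimension $2N$ if $N$ is even and $2N-1$ if
$N$ is odd.
\end{theorem}

\begin{proof}
Take $f=\ii k^2$ and $q=(u(x,t),u(-x,t))$. Equation \eqref{eq:yang} is
\eqref{eq:flow} under the constraint $q(-x,t)=q(x,t)\sigma$, where $\sigma$ now
swaps the two components. Parts (a) and (c) of Lemma~\ref{lem:action} give the
classification. By Lemma~\ref{lem:reflect}, $A$ is similar to $A^\dagger$.

For the dimension, repeat the proof of Theorem~\ref{thm:dim} with the same real
pair $(A,v)$, with $z_0=(1,1)/\sqrt2$ and $B\in\C^{N\times2}$, and with adjoints in
place of transposes. Now $Z$ is Hermitian, and $Z\mapsto HZH^\dagger$ has real
trace $|\tr H|^2$. So $\tr d\iota=-2(\tr D)^2$, and the dimension is
$2N-(\tr D)^2$.
\end{proof}

For $N=1$ and $N=2$ these dimensions are $1$ and $4$, in agreement with the
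parameter counts in \cite[Theorem~1]{Yang}.

\section{Exact soliton solutions and dynamics}

\subsection{Explicit one-soliton solution}

For $N=1$ we have $y_1=0$, $r_1=\sqrt2|\zeta_1|$ and $A=|\zeta_1|^2$. With
$\zeta_1=\sqrt\kappa\,e^{\ii\vartheta}$, formula \eqref{eq:N} becomes
\begin{equation}\label{eq:one}
u=\frac\kappa2\,e^{\ii\vartheta}\sech(\kappa x+\kappa^mt),\qquad\kappa>0 .
\end{equation}
There are no other one-soliton solutions. In particular, the pulse must pass
through the origin at $t=0$.

\subsection{Explicit two-soliton solutions}

For $N=2$ there are two possibilities. If $L=1$, then $u$ is a constant phase
times a real function with $u(-x,-t)=u(x,t)$, and the equation reduces to a local
scalar mKdV flow. If $L=2$, write $y_2=-y_1=y>0$, $r=r_1=r_2$ and
\[
\mu=\frac{r^2}2,\qquad \nu=\frac{2\re(\zeta_1\bar\zeta_2)}{r^2}\in[-1,1],\qquad
\gamma=\frac{\cosh2y-\nu}{\sinh2y}>0 .
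\]
Then
\[
A=\mu\begin{pmatrix}1&1-\gamma\\1+\gamma&1\end{pmatrix},\qquad
\kappa_{1,2}=\mu(1\pm\Delta),\qquad\Delta=\sqrt{1-\gamma^2},
\]
where $\kappa_1,\kappa_2$ are the eigenvalues. Put $\theta_j=\kappa_jx+\kappa_j^mt$
and
\[
\xi=\frac{\theta_1+\theta_2}2,\qquad
\mathsf C=\cosh\frac{\theta_1-\theta_2}2,\qquad
\mathsf S=\frac1\Delta\sinh\frac{\theta_1-\theta_2}2 .
\]
We have $e^\Theta=e^\xi\big(\mathsf C\,I+\mathsf S(A/\mu-I)\big)$, and the matrix
in parentheses has determinant one. Inverting the $2\times2$ matrix in
\eqref{eq:N} gives
\begin{equation}\label{eq:two}
u=\frac r{\sqrt2}\,\frac{\zeta_1\mathsf N_-+\zeta_2\mathsf N_+}{\mathsf D},
\end{equation}
where
\begin{align*}
\mathsf N_\pm&=(\mathsf C\pm\gamma\mathsf S)\cosh(\xi\pm y)-\mathsf S\sinh(\xi\pm y),\\
\mathsf D&=\cosh2\xi+\mathsf C^2\cosh2y
+\mathsf S^2\big((1+\gamma^2)\cosh2y-2\gamma\sinh2y\big).
\end{align*}
There are three cases.

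\medskip\noindent\textbf{Case I: $\nu>e^{-2y}$.}
Here $\gamma<1$ and $\kappa_1>\kappa_2>0$. Put $g_\pm=e^{\mp y}\sqrt{1\pm\gamma}$,
so that $g_+g_-=\Delta$ and $g_+^2+g_-^2=2\nu$. In particular $\nu\ge\Delta$.
Expanding \eqref{eq:two} in exponentials gives
\[
u=\frac{\sqrt\nu}{\Delta}\,
\frac{\mathsf a_1^-e^{\theta_2}+\mathsf a_1^+e^{-\theta_2}
+\mathsf a_2^+e^{\theta_1}+\mathsf a_2^-e^{-\theta_1}}
{\cosh(\theta_1+\theta_2)+\nu\Delta^{-2}\big(\cosh(\theta_1-\theta_2)-1\big)+\cosh2y},
\]
with
\begin{align*}
\mathsf a_1^-&=\sqrt{\frac{\kappa_1}{8\nu}}\,(g_+\zeta_1+g_-\zeta_2),&
\mathsf a_1^+&=\sqrt{\frac{\kappa_1}{8\nu}}\,(g_+\zeta_2+g_-\zeta_1),\\
\mathsf a_2^-&=\sqrt{\frac{\kappa_2}{8\nu}}\,(g_-\zeta_1-g_+\zeta_2),&
\mathsf a_2^+&=\sqrt{\frac{\kappa_2}{8\nu}}\,(g_-\zeta_2-g_+\zeta_1).
\end{align*}

\medskip\noindent\textbf{Case II: $\nu=e^{-2y}$.}
Here $\mu$ is a double eigenvalue. Formula \eqref{eq:two} holds with
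$\xi=\mu x+\mu^mt$, $\mathsf C=1$ and $\mathsf S=\mu x+m\mu^mt$.

\medskip\noindent\textbf{Case III: $\nu<e^{-2y}$.}
Here $\kappa_2=\bar\kappa_1$, and $u$ is a breather. Formula \eqref{eq:two} holds
with $\xi=\re\theta_1$, $\mathsf C=\cos(\im\theta_1)$ and
$\mathsf S=|\Delta|^{-1}\sin(\im\theta_1)$.

\subsubsection{Dynamics of the two-soliton solution: Case I}

The denominator in Case I is at least $2\cosh\theta_1\cosh\theta_2$, so
$u=O(e^{-\min(|\theta_1|,|\theta_2|)})$. As $t\to\pm\infty$, we have
$\theta_2\to\mp\infty$ where $\theta_1$ stays bounded, and $\theta_1\to\pm\infty$
where $\theta_2$ stays bounded. Therefore, uniformly in $x$,
\[
u=\mathsf a_1^\pm\sech(\theta_1\pm\delta)+\mathsf a_2^\pm\sech(\theta_2\mp\delta)+o(1),
\qquad t\to\pm\infty,
\]
where $e^\delta=\sqrt\nu/\Delta$. The formulas above give
$|\mathsf a_j^-|^2+|\mathsf a_j^+|^2=\kappa_j^2/2$, but the individual amplitudes
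generally change in the collision. This is the change of polarization familiar
from vector solitons \cite{Manakov}. A similar effect was seen for
\eqref{eq:yang} in \cite{Yang}. For the present hierarchy the smaller pulse can
be created entirely, whatever the two eigenvalues are.

\begin{proposition}
For any $\kappa_1>\kappa_2>0$ there is a two-soliton solution with these
eigenvalues and
\[
|\mathsf a_1^-|=\tfrac12\sqrt{\kappa_1(\kappa_1+\kappa_2)},\quad
\mathsf a_2^-=0,\quad
|\mathsf a_1^+|=\tfrac12\sqrt{\kappa_1(\kappa_1-\kappa_2)},\quad
|\mathsf a_2^+|=\kappa_2/\sqrt2 .
\]
It consists of one pulse as $t\to-\infty$ and of two as $t\to+\infty$.
\end{proposition}

\begin{proof}
Set $r^2=\kappa_1+\kappa_2$, $\Delta=(\kappa_1-\kappa_2)/r^2$ and
$\gamma=\sqrt{1-\Delta^2}$. The function $\cosh2y-\gamma\sinh2y$ equals $1$ at
$y=0$ and has minimum $\Delta$ on $y>0$. So it equals $\nu:=\sqrt\Delta$ for some
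$y>0$. Take $\zeta_1=rg_+/\sqrt{2\nu}$ and $\zeta_2=rg_-/\sqrt{2\nu}$. Then
$\zeta_1^2+\zeta_2^2=r^2$ and $2\zeta_1\zeta_2/r^2=\Delta/\nu=\nu$, so these choices
agree with the definitions of $r$, $\nu$ and $\gamma$. Substitution gives the
amplitudes.
\end{proof}

\section{Conclusion}

We have found all rapidly decaying reflectionless solutions of the nonlocal
reverse-spacetime Sasa--Satsuma hierarchy. For the sign used in \cite{AAM} there
is only the zero solution. For the opposite sign, the nonzero ones are the
functions \eqref{eq:N}, each listed once. They have no singularities, and every
spectrum symmetric under conjugation carries a family of dimension
$\lfloor3N/2\rfloor$. The same normal form gives the general $N$-soliton solution
of Yang's equation.

We have not treated solutions on a nonzero background, which is where dark
solitons and kinks of the equation with $\eps=-1$ must be sought. It would also
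be interesting to solve the nonlocal constraint explicitly when the reflection
coefficient does not vanish.

\end{document}
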